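\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\kst}{\kappa_{\mathrm{st}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title[Undecidability of key distribution]{Tsirelson correlations and the
undecidability of device-independent key distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It was shown in \cite{FBLKA} that Bell nonlocality does not suffice for standard
device-independent key distribution, in which the parties announce their inputs.
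This leaves the problem of describing the correlations that do suffice. We prove
that no algorithm decides whether a given correlation yields a key by a standard
protocol. This holds for two-output correlations with uniform marginals that come
with an explicit realization on a maximally entangled state. We prove that the key
rate of arbitrary protocols cannot be approximated within any additive and
multiplicative constants. We then apply these results to the conditional entropy
used in security proofs.
\end{abstract}

\maketitle

\section{Introduction}

The device-independent key rate of a correlation is the number of secret bits per
round that two parties can extract from untrusted devices, knowing only that the
devices produce this correlation.

In \cite{ABGMPS} this rate was bounded from below for correlations that violate the
CHSH inequality, and upper bounds for general correlations were given in
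\cite{KWW,CFH}. A correlation with positive rate must be nonlocal. Farkas,
Balanz\'o-Juand\'o, {\L}ukanowski, Ko{\l}ody\'nski and Ac\'in \cite{FBLKA} proved
that the converse fails for \emph{standard} protocols. These are the protocols in
which both parties eventually announce their inputs, and they include most of those
in the literature. On the other hand, correlations arbitrarily close to the local
ones can have a large rate \cite{Far,WBC}. So the amount of nonlocality does not
determine which correlations are useful, and one would like a criterion that does.

A second problem is to compute the rate. Brown, Fawzi and Fawzi \cite{BFF} describe
the computation of the underlying conditional entropy as a central problem of the
subject, and they bound it from below by a hierarchy of semidefinite programs. They
point out that the hierarchy allows commuting operator strategies, and they leave
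open whether its limit is the value for tensor product strategies. The commuting
operator model is developed in \cite{KSLC}.

In this paper we show that neither problem has an algorithmic solution. It is
undecidable whether the rate of standard protocols is positive. For arbitrary
protocols, with private and adaptively chosen inputs, no algorithm approximates the
rate, even within prescribed additive and multiplicative constants. Whether
positivity is also undecidable for arbitrary protocols is left open.

It is known that membership in the set of quantum correlations is undecidable
\cite{Sl,FMS}, and by MIP$^*$=RE \cite{JNVWY} so is approximate membership. This
does not settle the problems above, because the users of a protocol already have a
quantum realization of their correlation. All of our instances come with one. Those
used for standard protocols are correlations of Tsirelson's type, given by inner
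products of unit vectors, and the others are built from products of these. The
undecidability lies entirely in what the eavesdropper can do.

The idea of the proof is that an eavesdropper who knows the answer to one input can
multiply all the other answers by it. This turns correlations with that input into
marginals. Tsirelson's theorem allows one to prescribe correlations but not
marginals, and prescribing both is as hard as the halting problem. We then mix in
classical rounds. They hide the remaining secrecy from every standard protocol,
while two reference inputs stop the eavesdropper from using them for anything else.

\section{Correlation matrices and key rates}

Fix finite sets $X$ of inputs and $O$ of outputs. A {\bf strategy} consists of finite
dimensional Hilbert spaces $H_A,H_B,H_E$, belonging to Alice, Bob and the
eavesdropper Eve, a unit vector $\psi\in H_A\otimes H_B\otimes H_E$, and projective
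measurements $\{P_{x,a}\}_{a\in O}$ on $H_A$ and $\{R_{y,b}\}_{b\in O}$ on $H_B$ for
$x,y\in X$. We suppress identity tensor factors and write $\la T\ra=\la T\psi,\psi\ra$.
The {\bf correlation} of the strategy is
\[ p(a,b|x,y)=\la P_{x,a}R_{y,b}\ra . \]
Correlations arising in this way are called {\bf quantum}. A correlation is
{\bf synchronous} if $p(a,b|x,x)=0$ whenever $a\ne b$. We measure distances by
\[ \|p-p'\|=\max_{x,y}\sum_{a,b}|p(a,b|x,y)-p'(a,b|x,y)|. \]

Mixed states and positive operator valued measurements give nothing new, by
purification and Naimark's theorem. The devices may also share a finite random
variable of which Eve has a copy, so any finite mixture of strategies is a strategy.

When $O=\{\pm1\}$ we call the strategy {\bf binary} and use the self-adjoint unitaries
$A_x=P_{x,1}-P_{x,-1}$ and $B_y=R_{y,1}-R_{y,-1}$. The correlation is then determined
by the {\bf marginals} $\la A_x\ra,\la B_y\ra$ and the {\bf correlators} $\la A_xB_y\ra$.

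\begin{thm}[\cite{Ts}]\label{tsirelson}
If $u_x$ and $v_y$ are unit vectors in a real Euclidean space, then
\[ p(a,b|x,y)=\tfrac14\big(1+ab\la u_x,v_y\ra\big) \]
is a quantum correlation.
\end{thm}

We call these {\bf Tsirelson correlations}. The realization is explicit. One takes
traceless anticommuting self-adjoint unitaries $\gamma_k$, a maximally entangled
state, $A_x=\sum_k u_x(k)\gamma_k$ and $B_y=\sum_k v_y(k)\gamma_k^{T}$.

A {\bf game} is given by a rational probability distribution $\mu$ on $X\times X$
and, for each $x,y$, a set $W_{x,y}\subseteq O\times O$ of winning answers. We use
MIP$^*$=RE in the following form. The perfect strategy in (i) is what is called a PCC
strategy in \cite{JNVWY}, and such strategies are synchronous.

\begin{thm}[\cite{JNVWY}]\label{mip}
There is an algorithm which, given a Turing machine $\cM$, outputs a game such that
\begin{enumerate}[(i)]
\item if $\cM$ halts, then some strategy with a synchronous correlation wins with
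probability $1$;
\item if $\cM$ does not halt, then every strategy wins with probability at most $1/2$.
\end{enumerate}
\end{thm}

In an $N$-round {\bf protocol}, Alice and Bob have private randomness and may
exchange public messages at any time. In each round each of them chooses an input, as
a function of everything that he or she has seen, and receives an output. At the end
they compute keys $K_A,K_B\in\{0,1\}^\ell$. The protocol is {\bf standard} if all the
inputs have been made public by the end.

To run a protocol against a strategy, one uses a fresh copy of $\psi$ in each round.
Eve keeps $H_E^{\otimes N}$ and the public transcript. The {\bf error} is the trace
distance from the final state to the state in which Eve's part is unchanged and
$K_A=K_B$ is uniform and independent of it.

\begin{defn}\label{rate}
The {\bf key rate} $\kappa(p)$ of a quantum correlation $p$ is the supremum of the
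numbers $r\ge0$ with the following property. There are $\eta>0$ and $N$-round
protocols with keys of length $\lfloor rN\rfloor$ whose errors tend to $0$ as
$N\to\infty$, uniformly over all strategies with correlation within $\eta$ of $p$.
Allowing only standard protocols gives the {\bf standard key rate}
$\kst(p)\le\kappa(p)$.
\end{defn}

Given a strategy, let $H_x$ denote the conditional von Neumann entropy, in bits, of
Alice's answer to $x$ given $H_E$. It is at least the conditional min-entropy
$-\log_2 g$, where $g$ is Eve's best probability of guessing that answer
\cite{KRS,TCR}. Hence $H_x\ge1-g$. For a binary strategy the best guess is made by
measuring a self-adjoint unitary $G$ on $H_E$, and $\|(A_x-G)\psi\|^2=4(1-g)$. So
there is such a $G$ with
\begin{equation}\label{guess}
\|(A_x-G)\psi\|\le2\sqrt{H_x}.
\end{equation}

The next lemma is a case of the Devetak--Winter bound \cite{DW}. We recall the proof
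because the protocol must not depend on the strategy.

\begin{lemma}\label{achieve}
Let $p$ be a quantum correlation and $S\subseteq X$ a nonempty set such that
$p(a,b|x,x)=0$ for $x\in S$ and $a\ne b$. Suppose that for every $\gamma>0$ there is
$\eta>0$ such that every strategy with correlation within $\eta$ of $p$ satisfies
$|S|^{-1}\sum_{x\in S}H_x\ge c-\gamma$. Then $\kst(p)\ge c$.
\end{lemma}
\begin{proof}
Fix $\gamma$ and a corresponding $\eta<1/4$, which may be taken as small as we like.
In each round Alice announces a uniformly random $x\in S$, and both parties use it.
With probability tending uniformly to $1$, their output strings differ in at most
$2\eta N$ places. A Hamming ball of this radius has at most $2^{\phi(\eta)N}$ points,
where $\phi(\eta)\to0$ as $\eta\to0$. Alice announces a random two-universal hash of
her string with $\lceil(\phi(\eta)+\eta)N\rceil$ bits, from which Bob recovers the
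string with probability tending uniformly to $1$.

By the asymptotic equipartition property \cite{TCR}, the smooth min-entropy of
Alice's string given the inputs and $H_E^{\otimes N}$ is at least
$(c-\gamma)N-O(\sqrt N)$. The implied constant depends only on $|O|$ and the
smoothing parameter. The announced hash lowers this entropy by at most its length.
The leftover hash lemma \cite{Ren} now gives a key at every rate below
$c-\gamma-\phi(\eta)-\eta$.
\end{proof}

\section{Gram matrices, eavesdroppers and the halting problem}

By a {\bf Gram matrix} we mean a real positive semidefinite matrix
$Q=(Q_{ij})_{i,j=0}^n$ with $Q_{ii}=1$ for all $i$. We read its zeroth row and column
as marginals and its other entries as correlators. This is the familiar passage
between the two descriptions of binary correlations; see \cite{AII}.

\begin{defn}
The {\bf deviation} from $Q$ of a binary strategy with inputs $1,\dots,n$ is the
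largest of the numbers
\[ |\la A_i\ra-Q_{i0}|,\qquad|\la B_j\ra-Q_{0j}|,\qquad|\la A_iB_j\ra-Q_{ij}|
\qquad(1\le i,j\le n). \]
Let $\Delta(Q)$ be the infimum of the deviations of all such strategies. We call $Q$
{\bf realizable} if some strategy has deviation $0$.
\end{defn}

Independent random answers show that $\Delta(Q)\le1$. The realizable Gram matrices
of a given size form a convex set.

We first put Theorem~\ref{mip} in these terms. A measurement will be replaced by one
binary question for each outcome, as in \cite{Rus}. To go back, we must correct
projections that are only almost orthogonal. This is done for traces in
\cite[Section 3]{DP}, and we need the following two-party variant.

\begin{lemma}\label{round}
Let $P_1,\dots,P_m$ be projections on $H_A$ and $R_1,\dots,R_m$ projections on $H_B$.
Suppose that $\|(P_a-R_a)\psi\|\le\eta$ for all $a$ and $\|P_aR_b\psi\|\le\eta$ for
$a\ne b$. Then there are operators $U_a$ on $H_A$ with $\sum_aU_a^*U_a\le1$ and
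$\|(U_a-P_a)\psi\|\le m^2\eta$.
\end{lemma}
\begin{proof}
For $a\ne b$ we have $\|P_aP_b\psi\|\le2\eta$. Put $T_0=1$, $T_a=(1-P_a)T_{a-1}$ and
$U_a=P_aT_{a-1}$. Then $U_a^*U_a=T_{a-1}^*T_{a-1}-T_a^*T_a$, so
$\sum_aU_a^*U_a\le1$. With $D_a=T_a-1+\sum_{b\le a}P_b$ we have $D_0=0$ and
\[ D_a=(1-P_a)D_{a-1}+\sum_{b<a}P_aP_b,\qquad
U_a-P_a=P_aD_{a-1}-\sum_{b<a}P_aP_b. \]
By induction, $D_a\psi$ and $(U_a-P_a)\psi$ both have norm at most $a(a-1)\eta$.
\end{proof}

\begin{prop}\label{list}
There is an algorithm which, given a Turing machine $\cM$, outputs a rational
$\delta>0$ and a finite, possibly empty, list of rational Gram matrices such that
\begin{enumerate}[(i)]
\item if $\cM$ halts, then some matrix in the list is realizable;
\item if $\cM$ does not halt, then $\Delta(Q)\ge\delta$ for every $Q$ in the list.
\end{enumerate}
\end{prop}
\begin{proof}
Take the game of Theorem~\ref{mip}. Put $m=|O|$ and $n=m|X|$, and identify
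$\{1,\dots,n\}$ with $X\times O$. For a Gram matrix $Q$ set
\begin{gather*}
\pi_{ij}(Q)=\tfrac14(1+Q_{i0}+Q_{0j}+Q_{ij}),\\
\omega(Q)=\sum_{x,y}\mu(x,y)\sum_{(a,b)\in W_{x,y}}\pi_{(x,a),(y,b)}(Q).
\end{gather*}
If a strategy realizes $Q$, then $\pi_{ij}(Q)$ is the probability that both answers
to $(i,j)$ are $1$. Let $\delta=1/(512m^8)$ and $L=(n+1)^2/\delta$. The list consists
of all Gram matrices with entries in $L^{-1}\mathbb Z$ such that
\begin{equation}\label{conditions}
\omega(Q)\ge\tfrac78,\qquad
\pi_{(x,a),(x,b)}(Q)\le\delta\quad(x\in X,\ a\ne b).
\end{equation}
It is finite and can be computed.

Suppose that $\cM$ halts, and take a perfect synchronous strategy. Synchrony gives
$P_{x,a}\psi=R_{x,a}\psi$. Let $Q^0$ be the matrix of inner products of the vectors
$\psi$ and $(2P_{x,a}-1)\psi$. It is a Gram matrix, realized by the observables
$2P_{x,a}-1$ and $2R_{y,b}-1$. Moreover, $\omega(Q^0)=1$ and
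$\pi_{(x,a),(x,b)}(Q^0)=0$ for $a\ne b$.

If $\sigma=(1,\sigma_1,\dots,\sigma_n)$ is a random vector of signs, then
$\mathbb E\,\sigma\sigma^T$ is a realizable Gram matrix. Taking $\sigma$ uniform
subject to $\sigma_i\sigma_j=\pm1$, where $i<j$, gives the matrix
$I\pm(e_{ij}+e_{ji})$. By convexity, $I+D$ is a realizable Gram matrix whenever $D$
is real and symmetric with zero diagonal and $\sum_{i<j}|D_{ij}|\le1$. We may choose
$|D_{ij}|\le1/(\delta L)$ so that
\[ Q=(1-\delta)Q^0+\delta(I+D) \]
has entries in $L^{-1}\mathbb Z$. This $Q$ is a realizable Gram matrix. It satisfies
\eqref{conditions}, because $0\le\pi_{ij}(I+D)\le1$. This proves (i).

Now suppose that some $Q$ in the list has $\Delta(Q)<\delta$, and take a strategy
with deviation less than $\delta$. Put $P_i=(1+A_i)/2$ and $R_j=(1+B_j)/2$. Then
\[ \|(P_i-R_i)\psi\|^2\le\delta/2,\qquad
\big|\,\|P_iR_j\psi\|^2-\pi_{ij}(Q)\big|\le\delta. \]
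For each $x$, Lemma~\ref{round} therefore applies to the projections with indices
$(x,a)$, with $\eta=\sqrt{2\delta}=1/(16m^4)$. It also applies with Alice and Bob
exchanged. We obtain contractions $U_i$ on $H_A$ and $V_j$ on $H_B$ with
$\|(U_iV_j-P_iR_j)\psi\|\le2m^2\eta$, and hence
\[ \|U_iV_j\psi\|^2\ge\pi_{ij}(Q)-\delta-4m^2\eta. \]
Complete $\{U_{(x,a)}^*U_{(x,a)}\}_a$ to a measurement by adding the remainder to one
outcome, and do the same for Bob. The resulting strategy wins the game with
probability at least
\[ \omega(Q)-m^2\delta-4m^4\eta\ge\tfrac78-\tfrac1{512}-\tfrac14>\tfrac12. \]
So $\cM$ halts. This proves (ii).
\end{proof}

We now attach a Tsirelson correlation to every Gram matrix, realizable or not. Choose
unit vectors $v_0,\dots,v_n$ with $\la v_i,v_j\ra=Q_{ij}$, and orthonormal vectors
$e,e'$ orthogonal to all of them. Both parties have the inputs $+,-,1,\dots,n$. For
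the {\bf reference inputs} $\pm$ both use the vector $(v_0\pm\sqrt2\,e)/\sqrt3$. For
the input $i$, Alice uses $(v_i+\sqrt2\,e)/\sqrt3$ and Bob uses
$(v_i+\sqrt2\,e')/\sqrt3$. Let $\hat p_Q$ be the resulting Tsirelson correlation. Its
marginals vanish, and its correlators are as follows, with Alice's input indexing the
rows.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
 & + & - & j\\ \hline
+ & 1 & -\frac13 & \frac13Q_{0j}\\
- & -\frac13 & 1 & \frac13Q_{0j}\\
i & \frac13Q_{i0}+\frac23 & \frac13Q_{i0}-\frac23 & \frac13Q_{ij}
\end{array}
\end{equation}

The rest of this section is devoted to the following result.

\begin{prop}\label{main}
For every Gram matrix $Q$ we have $\kst(\hat p_Q)\ge(\Delta(Q)/32)^4$. If
$\Delta(Q)=0$, then $\kst(\hat p_Q)=0$.
\end{prop}

Before proving it, we deduce the main theorem.

\begin{thm}\label{undecidable}
No algorithm decides, for a given Tsirelson correlation $p$ with rational entries,
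whether $\kst(p)>0$. Nor does any algorithm compute $\kst(p)$ to a given precision.
Both statements remain true if vectors defining $p$ are supplied with it.
\end{thm}
\begin{proof}
Given $\cM$, compute $\delta$ and the list of Proposition~\ref{list}, and form the
correlations $\hat p_Q$. They have rational entries, and the vectors defining them
can be computed and have algebraic coordinates. By Proposition~\ref{main}, one of
them has standard key rate $0$ if $\cM$ halts, and all of them have standard key rate
at least $(\delta/32)^4$ otherwise. Either algorithm would thus solve the halting
problem.
\end{proof}

Our first lemma describes Eve's attack. It is a convex combination attack in the
sense of \cite{AGM,FBLKA}. As there, she discards part of her knowledge in order to
make the intrinsic information \cite{MW} vanish.

\begin{lemma}\label{attack}
Suppose that some strategy has deviation $\theta$ from $Q$. Then there is a strategy
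with correlation within $\theta$ of $\hat p_Q$ against which every standard protocol
with key length $\ell\ge1$ has error at least $1/4$.
\end{lemma}
\begin{proof}
Eve mixes two kinds of rounds. She keeps a record of the kind and of the random signs
used in it.
\begin{enumerate}[(a)]
\item With probability $1/3$, she chooses a uniform sign $z$. Both devices answer $z$
to both reference inputs. On the other inputs they run the given strategy and
multiply its answers by $z$.
\item With probability $2/3$, she chooses independent uniform signs $s,s'$. Both
devices answer $\pm s$ to the reference input $\pm$. To every other input, Alice's
device answers $s$ and Bob's answers $s'$.
\end{enumerate}
All marginals vanish. The correlators are those of \eqref{table}, with $Q_{i0}$,
$Q_{0j}$ and $Q_{ij}$ replaced by the marginals and correlators of the given
strategy. So the correlation is within $\theta$ of $\hat p_Q$.

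Once Eve has learned the inputs $x,y$ of a round, she forms a variable $J$, given
which the outputs $a,b$ of that round are independent. If $x$ is a reference input,
she knows $a$ and sets $J=a$. If $y$ is a reference input and $x$ is not, she sets
$J=b$. Otherwise $(x,y)=(i,j)$, and we let $c$ be the correlator of the given
strategy at $(i,j)$. In a round of kind (a) she sets $J=*$. In a round of kind (b)
she knows $(a,b)$. She sets $J=*$ with probability $(1-abc)/2$, and $J=(a,b)$
otherwise. Then
\[ \Pr(J=*,\,a,b\mid i,j)
=\frac13\cdot\frac{1+abc}4+\frac23\cdot\frac14\cdot\frac{1-abc}2=\frac16 \]
for all $a,b$. Thus in every case
\begin{equation}\label{factor}
\Pr(J,a,b\mid x,y)=\Pr(J\mid x,y)\Pr(a\mid J,x,y)\Pr(b\mid J,x,y).
\end{equation}

Run a standard protocol, and let $\Omega$ consist of the transcript, which includes
all the inputs, and the variables $J$ of all the rounds. Fix a value of $\Omega$. The
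joint probability of this value, the private randomness and the outputs is a product
of three kinds of factors. These are the probabilities of the two parties' private
randomness, one term \eqref{factor} for each round, and the indicators that each
input and each message is the one its sender would choose. Each indicator involves
the private data of one party only. So Alice's and Bob's data, and in particular
$K_A$ and $K_B$, are independent given $\Omega$.

Let $\eps$ be the error. Since Eve can produce $\Omega$ from what she holds, she
cannot use it to guess $K_A$ with probability above $2^{-\ell}+\eps$. Therefore
\[ 1-\eps\le\Pr(K_A=K_B)\le\mathbb E\max_k\Pr(K_A=k\mid\Omega)\le\tfrac12+\eps.\qedhere \]
\end{proof}

The second lemma says that every successful attack contains an approximate
realization of $Q$.

\begin{lemma}\label{sound}
Suppose that a binary strategy has all its correlators within $\eps$ of those in
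\eqref{table}, and put $h=(H_++H_-)/2$. Then $\Delta(Q)\le32(h+\eps)^{1/4}$.
\end{lemma}
\begin{proof}
Put $\eta=6\sqrt{h+\eps}$. Since $13\sqrt6<32$, it suffices to prove that
$\Delta(Q)\le13\sqrt\eta$. As $\Delta(Q)\le1$, we may assume that $\eta\le1/9$. In
particular $\eps\le\eta$.

We first let Eve guess both reference answers at once. By \eqref{guess}, there are
self-adjoint unitaries $G'_\pm$ on $H_E$ with
$\|(A_\pm-G'_\pm)\psi\|\le2\sqrt{H_\pm}$. Also $\|(A_\pm-B_\pm)\psi\|\le\sqrt{2\eps}$.
Give Eve an extra qubit with basis $\xi_1,\xi_{-1}$, and put
\[ \psi'=\sum_{s=\pm1}\frac{1+sG'_+}2\psi\otimes\xi_s,\qquad
\psi''=\sum_{s=\pm1}\frac{1+sB_+}2\psi\otimes\xi_s. \]
The vector $\psi'$ is obtained from $\psi$ by an isometry on $H_E$, so it gives the
same state to Alice and Bob. Let $G_+$ act on the extra qubit by $G_+\xi_s=s\xi_s$,
and let $G_-=G'_-$. These two operators commute, and
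$\|(A_+-G_+)\psi'\|=\|(A_+-G'_+)\psi\|$. Next,
\[ \|\psi'-\psi''\|=\tfrac1{\sqrt2}\|(G'_+-B_+)\psi\|\le\sqrt{2H_+}+\sqrt\eps. \]
Since $B_+$ commutes with $A_-$ and $G'_-$, we have
$\|(A_--G_-)\psi''\|\le2\sqrt{H_-}$. Hence
\[ \|(A_--G_-)\psi'\|\le2\sqrt{H_-}+2\sqrt{2H_+}+2\sqrt\eps\le\sqrt{24h}+2\sqrt\eps. \]
By the Cauchy--Schwarz inequality, $\sqrt{24h}+(2+\sqrt2)\sqrt\eps\le\eta$. From now
on we write $\psi$ for $\psi'$. We have shown that
\begin{equation}\label{close}
\|(A_\pm-G_\pm)\psi\|\le\eta,\qquad\|(B_\pm-G_\pm)\psi\|\le\eta.
\end{equation}

Put $Z=(G_++G_-)/2$, $Y=(G_+-G_-)/2$ and $F=Z^2=(1+G_+G_-)/2$. Then $F$ is a
projection, $Y^2=1-F$ and $YF=0$. By \eqref{close} and \eqref{table}, the number
$\la G_+G_-\ra$ is within $3\eta$ of $-1/3$. So $f=\la F\ra$ satisfies
\[ |f-\tfrac13|\le\tfrac32\eta, \]
and in particular $f>0$. In the same way, $\la A_iG_\pm\ra$ and $\la G_\pm B_j\ra$
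are within $2\eta$ of the corresponding entries of \eqref{table}. Taking sums and
differences gives
\begin{align}
|\la A_iZ\ra-\tfrac13Q_{i0}|&\le2\eta,&
|\la ZB_j\ra-\tfrac13Q_{0j}|&\le2\eta,\label{marg}\\
|\la A_iY\ra-\tfrac23|&\le2\eta,&
|\la YB_j\ra|&\le2\eta.\label{mask}
\end{align}

The first inequality in \eqref{mask} determines Alice's answers on the range of
$1-F$, because
\[ \|(A_i(1-F)-Y)\psi\|^2=2(1-f)-2\la A_iY\ra\le7\eta. \]
With the second inequality, this gives $|\la A_iB_j(1-F)\ra|\le2\eta+\sqrt{7\eta}$.
Consequently
\begin{equation}\label{corr}
|\la A_iB_jF\ra-\tfrac13Q_{ij}|\le3\eta+\sqrt{7\eta}.
\end{equation}

Consider now the following strategy with inputs $1,\dots,n$. The state is
$F\psi/\sqrt f$, on which $Z$ takes only the values $\pm1$. The observable $Z$ is
measured in advance, and its value is given to both devices. They measure $A_i$ and
$B_j$ and multiply their answers by this value. The marginals and correlators are
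$\la A_iZ\ra/f$, $\la ZB_j\ra/f$ and $\la A_iB_jF\ra/f$. Let $c$ be any one of them,
and let $q$ be the corresponding entry of $Q$. By \eqref{marg}, \eqref{corr} and
$|c|\le1$,
\[ |c-q|\le3|fc-\tfrac13q|+3|f-\tfrac13|
\le\tfrac{27}2\eta+3\sqrt{7\eta}\le13\sqrt\eta.\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
By Lemma~\ref{sound}, every strategy with correlation within $\eps$ of $\hat p_Q$
satisfies $(H_++H_-)/2\ge(\Delta(Q)/32)^4-\eps$. Under $\hat p_Q$ the two outputs
agree on equal reference inputs. So Lemma~\ref{achieve}, with $S=\{+,-\}$, gives the
lower bound. If $\Delta(Q)=0$, then Lemma~\ref{attack} gives strategies with
correlations arbitrarily close to $\hat p_Q$ against which no standard protocol has
small error. Hence $\kst(\hat p_Q)=0$.
\end{proof}

\begin{remark}
The tolerance $\eta$ in Definition~\ref{rate} plays no role in
Theorem~\ref{undecidable}. When $\cM$ halts, the attack reproduces $\hat p_Q$
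exactly, and Eve needs only a classical memory. When $\cM$ does not halt, the lower
bound holds against a quantum Eve and tolerates noise. So the theorem is also true
if protocols are only required to work for strategies with correlation exactly $p$.
The same applies to Theorem~\ref{approx} below.
\end{remark}

The attack in Lemma~\ref{attack} uses the announced inputs, so the following is not
answered here.

\begin{prob}
Is it decidable whether $\kappa(p)>0$, for a rational correlation $p$ given together
with a quantum realization?
\end{prob}

\section{Rates of arbitrary protocols}

We can nevertheless show that $\kappa$ is far from computable. For a Gram matrix $Q$,
let $p_Q$ be the Tsirelson correlation with inputs $0,\dots,n$ and correlators
$Q_{ij}$. There are known examples of nonlocal correlations in which an eavesdropper
can predict the answer to a fixed input \cite{RLP}. For $p_Q$ this possibility is
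governed by $Q$ as follows.

\begin{lemma}\label{single}
If $Q$ is realizable, then some strategy with correlation $p_Q$ lets Eve predict both
answers to the input $0$ with certainty. Conversely, if a binary strategy has all its
correlators within $\eps$ of $Q_{ij}$, where $0\le i,j\le n$, then
\[ \Delta(Q)\le2\sqrt{H_0}+\sqrt{2\eps}+\eps. \]
\end{lemma}
\begin{proof}
For the first statement, Eve chooses a uniform sign $z$. The devices answer $z$ to
the input $0$. On the other inputs they run a strategy realizing $Q$ and multiply its
answers by $z$.

For the second, take $G$ as in \eqref{guess} with $x=0$. Then $G\psi$ is within
$2\sqrt{H_0}+\sqrt{2\eps}$ of both $A_0\psi$ and $B_0\psi$. Measure $G$ in advance
and let both devices multiply their answers by the result. The correlators do not
change. The new marginals $\la A_iG\ra$ and $\la GB_j\ra$ are within
$2\sqrt{H_0}+\sqrt{2\eps}$ of $\la A_iB_0\ra$ and $\la A_0B_j\ra$, respectively.
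\end{proof}

For $k\ge1$ we define a correlation $p_Q^{(k)}$ with outputs in $\{\pm1\}^k$. Its
inputs are the strings in $\{0,\dots,n\}^k$ with \emph{at most one} nonzero
coordinate, and
\[ p_Q^{(k)}(a,b|x,y)=\prod_{l=1}^kp_Q(a_l,b_l|x_l,y_l). \]
It is realized by $k$ copies of the strategy of Theorem~\ref{tsirelson}. Because of
the restriction on the inputs, Eve can confine the secrecy to one bit per round when
$Q$ is realizable.

\begin{prop}\label{product}
We have $\kst(p_Q^{(k)})\ge k\Delta(Q)^2/4$. If $Q$ is realizable, then
$\kappa(p_Q^{(k)})\le1$.
\end{prop}
\begin{proof}
Take a strategy with correlation within $\eta$ of $p_Q^{(k)}$, and let
$(Z_1,\dots,Z_k)$ be Alice's answer to the zero string. Fix a coordinate $l$. For
$0\le i\le n$, consider the input that has $i$ in coordinate $l$ and $0$ elsewhere.
Let $A_i$ be the observable giving the $l$th bit of Alice's answer to it. Let
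$P_i^\beta$ be the projection onto the event that her other bits form the string
$\beta$. Define $B_j$ and $R_j^\beta$ for Bob in the same way. Give Eve an extra
register with orthonormal basis $(\xi_\beta)$, and put
\[ \psi_i=\sum_\beta P_i^\beta\psi\otimes\xi_\beta,\qquad
\varphi=\sum_\beta R_0^\beta\psi\otimes\xi_\beta. \]

When both parties use the input $0$ in all coordinates other than $l$, their bits in
those coordinates agree with probability at least $1-\eta$. Hence
\[ \|\psi_i-\varphi\|^2=2-2\sum_\beta\la P_i^\beta R_0^\beta\ra\le2\eta,
\qquad\text{and so}\qquad\|\psi_i-\psi_0\|\le2\sqrt{2\eta}. \]
Since $P_i^\beta$ commutes with $A_i$ and $B_j$, the expectation of $A_iB_j$ is the
same in $\psi_i$ as in $\psi$. So the binary strategy with state $\psi_0$ and
observables $A_i,B_j$ has its correlators within $\eps=\eta+4\sqrt{2\eta}$ of
$Q_{ij}$.

For this strategy, $H_0$ is the entropy of $Z_l$ given $H_E$ and all the $Z_{l'}$ with
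$l'\ne l$. By the chain rule and strong subadditivity, the entropy of
$(Z_1,\dots,Z_k)$ given $H_E$ is at least the sum of these $k$ conditional entropies.
By Lemma~\ref{single}, it is therefore at least
\[ \frac k4\max\big(0,\ \Delta(Q)-\sqrt{2\eps}-\eps\big)^2. \]
This tends to $k\Delta(Q)^2/4$ as $\eta\to0$. Lemma~\ref{achieve}, with $S$
consisting of the zero string, gives the first statement.

Now let $Q$ be realizable, and use the attack of Lemma~\ref{single} independently in
each coordinate. We bound the rate by a conditional mutual information, as in
\cite{MW,KWW}. Run any $N$-round protocol, and let $\Lambda$ be the collection of all
of Eve's signs. At a given moment, let $T$ be the transcript and let $V_A,V_B$ be the
private randomness and outputs held by the two parties. Put
\[ \Phi=I(V_A:V_B\mid\Lambda,T). \]
Initially $\Phi=0$. A public message is a function of $T$ and of its sender's data,
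so it does not increase $\Phi$. After a round with outputs $a,b$, the new value of
$\Phi$ is
\[ I(V_Aa:V_B\mid\Lambda,T)+I(V_Aa:b\mid V_B,\Lambda,T). \]
Given $\Lambda$ and Alice's input, $a$ is independent of Bob's input and of all the
earlier data. So the first term is the old value of $\Phi$. Given $\Lambda$ and Bob's
input, all but at most one of the bits of $b$ are determined. So the second term is
at most $1$. At the end of the protocol, therefore,
$I(K_A:K_B\mid\Lambda,T)\le N$.

If the key length is $\ell$ and the error is $\eps$, then continuity of the
conditional entropy \cite{Win} and Fano's inequality give
$I(K_A:K_B\mid\Lambda,T)\ge(1-3\eps)\ell-3$. Thus $\kappa(p_Q^{(k)})\le1$.
\end{proof}

\begin{thm}\label{approx}
Fix $C\ge1$. There is no algorithm which, given a rational correlation $p$ together
with a strategy realizing it, outputs a rational number $r$ such that
\[ r/C-C\le\kappa(p)\le Cr+C. \]
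The same is true of $\kst$, and of every function lying between $\kst$ and $\kappa$.
\end{thm}
\begin{proof}
Given $\cM$, compute $\delta$ and the list of Proposition~\ref{list}. Choose $k$ with
$k\delta^2/4>C^2(1+C)+C$, and run the algorithm on $p_Q^{(k)}$ for each $Q$ in the
list. By Proposition~\ref{product}, some output is at most $C(1+C)$ if $\cM$ halts,
and every output exceeds $C(1+C)$ otherwise. This solves the halting problem.
\end{proof}

Finally, for a quantum correlation $p$ with a distinguished input $0$, let $h(p)$ be
the infimum of $H_0$ over all strategies with correlation $p$. This is the entropy
that gives the rate of randomness generation from a fixed input \cite{BFF}.

\begin{cor}
For rational Tsirelson correlations $p$, the following hold.
\begin{enumerate}[(i)]
\item It is undecidable whether $h(p)>0$.
\item No algorithm produces, for every $p$, a sequence of lower bounds converging to
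$h(p)$. In particular, the semidefinite bounds of \cite{BFF} do not always converge
to $h(p)$.
\item There is no computable function $d(p)$ such that, whenever Eve can predict
Alice's answer to $0$ with certainty, she can do so by a strategy whose spaces have
dimension at most $d(p)$.
\end{enumerate}
\end{cor}
\begin{proof}
Use the list of Proposition~\ref{list} and apply Lemma~\ref{single} with $\eps=0$. If
$\cM$ halts, then Eve can predict the answer with certainty for some $p_Q$, and
$h(p_Q)=0$. Otherwise $h(p_Q)\ge\delta^2/4$ for every $Q$ in the list. This gives
(i). For (ii), run $\cM$ alongside the algorithm. Either $\cM$ halts or every $p_Q$
eventually receives a positive lower bound, and not both, so the halting problem
would be solved. For (iii), the existence of such a strategy in given dimensions is a
first order statement about real numbers. It is decidable by Tarski's theorem, so a
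computable bound would again solve the halting problem.
\end{proof}

\end{document}
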